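\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{{\cal E}}
\newcommand{\Oo}{{\cal O}}
\newcommand{\tM}{\tilde M}
\def\<{\langle}
\def\>{\rangle}
\def\va{\varphi}
\def\ve{\varepsilon}
\def\proof{\noindent{\it Proof: }}
\def\qed{\nobreak\hfill$\square$\par\medskip}
\newcommand{\sect}[2]{\par\bigskip\noindent{\bf\large \S #1. #2.}\par\nobreak\bigskip}
\begin{document}
\title{Global conformal de Rham decomposition of compact Riemannian manifolds.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent {\bf Abstract:} {\small We globalize Tojeiro's conformal
versions of the theorems of de Rham and Hiepko. Our main result is
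that if the tangent bundle of a compact Riemannian manifold of
dimension $n\neq 5$ is the orthogonal sum of two umbilical subbundles
of rank at least two, then either the universal covering is the
product of two leaves or the manifold is a linear Hopf manifold.
Nothing is assumed on the mean curvature normals or on the fundamental
group, and the data are only smooth. When the fundamental group is
finite we obtain the splitting for all $n\geq 4$ and all ranks, as
conjectured by Jiang.}

\sect{1}{Introduction}

The theorem of de Rham \cite{Rh} has a local part, which produces
product neighborhoods from a parallel splitting of the tangent bundle,
and a global part, which assembles them into a decomposition of a
complete simply connected manifold. The same is true of Hiepko's
theorem on warped products \cite{hi}. Tojeiro \cite{to} found the
conformal analogues of the local parts. Here we are concerned with the
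global ones.

We use the language of \cite{rs}. An {\it orthogonal net\/}
$\E=(E_i)_{i=0,\ldots,k}$ on a Riemannian manifold $M$ is an
orthogonal splitting of $TM$ into nonzero integrable subbundles. A
{\it product representation\/} of $\E$ is a diffeomorphism from a
product $\Pi_{i=0}^kM_i$ that carries the tangent bundles of the
factors to the $E_i$. We call $\E$ {\it umbilical\/} if $E_i$ and
$E_i^\perp$ are umbilical for $i=1,\ldots,k$. The main theorem of
\cite{to} deals with $CWP$-nets and $CP$-nets, which are umbilical
nets whose mean curvature normals satisfy a differential equation. It
gives local product representations that are conformal with respect
to a warped product metric and a Riemannian product metric,
respectively. Since every conformal class contains a complete metric,
completeness is of no help in making them global. The natural
hypothesis is that $M$ be compact.

For $k=1$, umbilical nets are the {\it conformal products\/} of Belgun
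and Moroianu \cite{bm}, that is, the splittings that are parallel for
a Weyl connection, and $CP$-nets are those for which this connection
is closed. The closed case on a compact manifold is covered by
Kourganoff's decomposition theorem \cite{ko}, together with Fried's
classification \cite{fr} if the connection is flat. Without
closedness, Jiang constructed on $S^3$ an example that is not a
product \cite{j1}. He then proved that a {\it real analytic\/}
conformal product on a compact {\it simply connected\/} manifold of
dimension $n\geq 4$ is a global product, and conjectured that
analyticity is superfluous for $n\geq 5$ \cite{j2}.

In this article we remove both analyticity and simple connectedness.
We show in Theorem \ref{thm:main} that {\it if $M$ is compact of
dimension $n\neq 5$ and $\E$ is an umbilical net with
$2\leq {\rm rank}\,E_i\leq n-2$ for $i\geq 1$, then either $\E$ has a
global product representation on the universal covering $\tM$, or
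$\tM$ is $\R^n\setminus\{0\}$ with a linear net and a linear group of
deck transformations.} In the first case the conclusions of \cite{to}
hold on the whole of $\tM$. For two subbundles of rank two this
dichotomy comes from Beauville's classification of compact complex
surfaces with split tangent bundle \cite{be}, so our theorem extends
his to higher ranks, where there is no complex structure. If
$\pi_1(M)$ is finite, Theorem \ref{thm:finite} gives the product
representation for every $n\geq 4$ and all ranks, which proves Jiang's
conjecture. We leave open the case of dimension five with infinite
fundamental group.

The proof has two steps. In \S 3 we show that if there is no splitting
then the leaves are conformally flat. This is a form of the statement
that a conformal foliation of codimension at least three on a compact
manifold is Riemannian or transversely M\"obius. Tarquini \cite{ta}
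proved it in the analytic case. The smooth version appears in Zhukova
\cite{zh}, although it is listed as a conjecture in \cite{ko} and
\cite{j2}, and Jiang observed that it implies his conjecture. We prove
directly the variant that we need. The second step, in \S 4, is the
main new point. We bound a weighted volume of the region to which a
product chart can be continued, and deduce from this that the
continuation can fail only at isolated points.

\sect{2}{Umbilical pairs and rectangles}

In this section we collect the local results that we need and a
criterion for global splitting. Everything is of class $C^\infty$, and
paths are piecewise smooth.

A subbundle $E$ of $TM$ is {\it umbilical\/}, with {\it mean curvature
normal\/} $H\in E^\perp$, if the $E^\perp$-component of $\nabla_XY$ is
$\<X,Y\>H$ for all sections $X,Y$ of $E$. Given an umbilical net, let
$H_i$ and $\eta_i$ be the mean curvature normals of $E_i$ and
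$E_i^\perp$. The net is a $CWP$-{\it net\/} if
$\<\nabla_Y\eta_i,X\>=\<\nabla_XH_i,Y\>$ for $X\in E_i$,
$Y\in E_i^\perp$ and $i\geq 1$. It is a $CP$-{\it net\/} if moreover
$E_0^\perp$ is umbilical. A {\it twisted product metric\/} on
$\Pi_{i=0}^kM_i$ has the form $\sum_if_i^2g_i$, where $g_i$ is a
metric on $M_i$ and $f_i$ is a positive function on the product. It is
{\it quasi-warped\/} if $f_0=1$ and each $f_i$ depends only on $M_0$
and $M_i$, and {\it warped\/} if $f_0=1$ and each $f_i$ depends only
on $M_0$. The following is contained in Lemma 5 and Propositions 7 and
11 of \cite{to} and Corollary 1 of \cite{mrs}.

\begin{proposition}\label{prop:local} {\bf \cite{mrs,to}}
An umbilical net has local product representations, and they induce
twisted product metrics. If it is the product net of a connected and
simply connected product manifold, then the metric is conformal to a
quasi-warped product metric. It is conformal to a warped (resp.,
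Riemannian) product metric if the net is a $CWP$-net (resp., a
$CP$-net).
\end{proposition}

Let $E,F$ be complementary integrable subbundles of $TM$. An
$E$-{\it path\/} is a path tangent to $E$. A {\it rectangle\/} is a
map $R(s,t)$ of $[0,1]^2$ into $M$ whose {\it $E$-sides\/}
$R(\cdot,t)$ are $E$-paths and whose {\it $F$-sides\/} $R(s,\cdot)$
are $F$-paths. It is determined by $R(\cdot,0)$ and $R(0,\cdot)$,
which are said to {\it span\/} it. We say that $(E,F)$ {\it splits\/}
if its lift to $\tM$ has a global product representation.

\begin{proposition}\label{prop:bh} {\bf \cite{bh,ka}}
A pair $(E,F)$ of complementary integrable subbundles on a connected
manifold splits if and only if any $E$-path and any $F$-path with the
same origin span a rectangle.
\end{proposition}

From now on $M$ is compact and connected, and $(E,F)$ is an
{\it umbilical pair\/}, that is, $F=E^\perp$ and both subbundles are
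umbilical. Their ranks are $p$ and $q$, and $\Lambda\geq 1$ is a bound
for the lengths of their mean curvature normals. If $H$ is that of
$E$, then every rectangle satisfies
$\partial_t|\partial_sR|^2=-2\<H,\partial_tR\>|\partial_sR|^2$. Hence
\begin{equation}\label{eq:lip}
\big|\partial_t\log|\partial_sR|\big|\leq\Lambda|\partial_tR|,\qquad
\big|\partial_s\log|\partial_tR|\big|\leq\Lambda|\partial_sR|.
\end{equation}

\begin{lemma}\label{le:thin}
There is $\ve_0>0$ such that an $E$-path of length $\ell$ and an
$F$-path with the same origin and length less than
$\ve_0e^{-2\Lambda\ell}$ span a rectangle, whose $E$-sides have length
at most $2\ell$.
\end{lemma}
\proof Choose $\ve_0$ so that $e^{\Lambda\ve_0}\leq 2$ and every ball
of radius $3\ve_0$ lies in a product chart. Suppose that the rectangle
has been built for $s\leq s_0$ with $F$-sides of length at most
$\ve_0$. By (\ref{eq:lip}) its $E$-sides have length at most $2\ell$,
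and by (\ref{eq:lip}) again its $F$-sides are strictly shorter than
$\ve_0$. The last $F$-side and the next piece of length $\ve_0$ of the
$E$-path lie in a product chart. The construction can be continued
there, and the bounds persist by continuity.\qed

Let $B$ be a ball in a leaf of $E$ and $\beta$ an $F$-path starting in
$B$. A {\it transport\/} of $B$ along $\beta$ is a continuous family
of maps $h_t$ of $B$ into leaves of $E$, with $h_0$ the inclusion,
whose trajectories $t\mapsto h_t(x)$ are $F$-paths, one of them being
$\beta$. By Proposition \ref{prop:local} the $h_t$ are conformal
immersions. By the {\it ratio\/} of a conformal map we mean the norm
of its differential. The germ of $h_1$ at $\beta(0)$ is the
{\it holonomy\/} along $\beta$, and we denote its ratio at $\beta(0)$
by $\lambda_\beta$. Lemma \ref{le:thin} shows that a transport, or a
rectangle, can be continued in steps of fixed length as long as these
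ratios stay bounded. In particular, {\it $(E,F)$ splits if the
$\lambda_\beta$ are bounded above.}

\sect{3}{The holonomy of an umbilical pair}

In this section we assume that $p\geq 3$. For $m\in M$ let $S(m)$ be
the infimum of $\lambda_\beta$ over all $F$-paths starting at $m$, and
let $\Oo$ be the interior of $\{S>0\}$. Since
$S(\beta(0))=\lambda_\beta S(\beta(1))$, both sets are unions of
leaves of $F$. We shall prove that $(E,F)$ splits if $\Oo$ is not
empty. The plan follows Kourganoff's treatment of transverse
similarity structures \cite{ko}. Our holonomy maps are not
similarities, and we control them by choosing points as in Zalcman's
lemma \cite{za}.

Balls in leaves of $E$ are geodesic balls of radius less than $1$ and
less than the injectivity radius of the leaves. Let $h$ be a conformal
immersion of such a ball into a leaf of $E$, with ratio $a=e^u$. The
transformation law of the Schouten tensor $P$ of the leaves reads
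$$\nabla^2u=du\otimes du-\tfrac12|du|^2g+T,\qquad T=P-h^*P.$$
By compactness $|T|\leq K(1+a^2)$, where $K$ depends only on $M$. Put
$\xi=a^{-1/2}$ and $\zeta=|d\xi|$. The formula above gives
$d(\zeta^2)=-\xi\,T(\nabla\xi,\cdot)$. So $\zeta$, which is locally
Lipschitz, satisfies along any unit speed path
\begin{equation}\label{eq:zeta}
|\xi'|\leq\zeta,\qquad|\zeta'|\leq K\xi(1+a^2).
\end{equation}

\begin{lemma}\label{le:dist}
There are constants $C_0$ and $0<c_0<1/2$, depending only on $M$, such
that the following hold for $r\leq 1$.
\begin{itemize}
\item[(i)] If $h$ is defined and $a\leq 1/r$ on $B(x,r)$, then
$\zeta(x)\leq C_0\xi(x)/r$.
\item[(ii)] If $a(x)\leq 1/r$ and $\zeta(x)\leq C_0\xi(x)/r$, then
$a(x)/4\leq a\leq 4a(x)$ along every path of length at most $c_0r$
that starts at $x$ and lies in the domain of $h$.
\end{itemize}
\end{lemma}
\proof Take $C_0=2K+2$. Along the line of steepest descent of $\xi$
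from $x$ we have $|\zeta'|\leq 2K\xi(x)/r^2$. If $(i)$ failed, then
$\zeta$ would stay above $2\xi(x)/r$ and $\xi$ would vanish within
distance $r/2$, which is impossible. In $(ii)$, as long as
$\xi(x)/2\leq\xi\leq 2\xi(x)$ we have $|\zeta'|\leq 34K\xi(x)/r^2$,
hence $|\xi'|\leq(C_0+34K)\xi(x)/r$. It suffices to take
$c_0^{-1}=4(C_0+34K)$.\qed

If $h$ is defined on a closed ball $\bar B(z,r)$, let
$\omega(x)=r-{\rm dist}(z,x)$ and $\|h\|=\max\,\omega a$.

\begin{lemma}\label{le:bloch}
There is $0<\delta<1$, depending only on $M$, with the following
property. If $\|h\|\leq\delta$ and $a(z)\geq\sigma>0$, then $a$, $\xi$
and $\zeta$ are bounded on $\bar B(z,r)$ by a constant that depends
only on $M$, $r$ and $\sigma$.
\end{lemma}
\proof Lemma \ref{le:dist}-$(i)$ on $B(z,r/2)$ gives
$(\xi+\zeta)(z)\leq C_2=C_2(r,\sigma)$. Let $A$ be the maximum of $a$,
attained at $x$. Along a radius we have
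$(\xi+\zeta)'\leq(K+1)(\xi+\zeta)+Ka^{3/2}$ and
$$\int a^{3/2}\leq\int_0^\infty\min(A,\delta/\omega)^{3/2}\,d\omega
=3\delta\sqrt A.$$
By Gronwall's inequality, $\xi+\zeta\leq C_1(C_2+\delta\sqrt A)$ on
the closed ball, where $C_1$ depends only on $K$. It remains to bound
$A$.

Fix $\delta<c_0/4$ with $2C_1\delta\leq C_0$, and suppose that
$A\geq\max(1/r,C_2^2/\delta^2)$. Then
$\zeta(x)\leq C_0\sqrt A=C_0\xi(x)A$. The radius through $x$ contains
a point within distance $c_0/A$ of $x$ at which $\omega\geq c_0/A$. By
Lemma \ref{le:dist}-$(ii)$, with $1/A$ in place of $r$, we have
$\omega a\geq c_0/4>\delta$ at that point, a contradiction.\qed

\begin{lemma}\label{le:transport}
There is $r_1>0$ such that every closed ball of radius at most $r_1$
in a leaf of $E$, whose interior lies in $\Oo$, can be transported
along every $F$-path starting in it, with $\|h_t\|<\delta$ for all
$t$.
\end{lemma}
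\proof If $r_1<\delta$ then $\|h_0\|<\delta$. As long as
$\|h_t\|\leq\delta$, Lemma \ref{le:bloch} with $\sigma=S(z)$ bounds
the ratio of $h_t$, so the transport can be continued. Thus, if the
lemma is false, there are balls as in the statement with radii tending
to zero and maps $h_j$, obtained by transporting them, with
$\|h_j\|=\delta$.

Let the maximum be attained at $x_j$, and put
$\omega_j=\omega(x_j)\to 0$. The ratio of $h_j$ is $\delta/\omega_j$
at $x_j$ and at most $2\delta/\omega_j$ on $B(x_j,\omega_j/2)$. By
Lemma \ref{le:dist} it is at least $\delta/(4\omega_j)$ on
$B(x_j,c_0\omega_j/2)$. Lifting paths, we see that the image of the
latter ball contains the ball $B_j$ of radius $c_0\delta/8$ about
$h_j(x_j)$. Hence $0<S\leq 4\omega_j/\delta$ on $B_j$.

We may assume that $h_j(x_j)\to m\in M$. For large $j$ a short
$F$-path joins $m$ to a point of $B_j$. This gives both $S(m)>0$ and
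$S(m)=0$.\qed

\begin{proposition}\label{prop:O}
If $p\geq 3$ and $\Oo\neq\emptyset$, then $(E,F)$ splits.
\end{proposition}
\proof Suppose that $\Oo\neq M$. Since $\Oo$ is a union of leaves of
$F$, some leaf of $E$ contains an open ball $B\subset\Oo$ of radius at
most $r_1$ with a boundary point $x\notin\Oo$. By Lemmas
\ref{le:bloch} and \ref{le:transport}, the values at $x$ of $a$, $\xi$
and $\zeta$ are uniformly bounded over all holonomy germs at $x$. By
Lemma \ref{le:dist}-$(ii)$ there is a ball $B'$ about $x$ such that
the ratios of all transports of $B'$ lie between two fixed positive
constants. Therefore $B'$ can be transported along every $F$-path
starting in it, and $S>0$ on $B'$. Then $x\in\Oo$, a contradiction.

So $\Oo=M$, and Lemma \ref{le:transport} gives
$\lambda_\beta\leq\delta/r_1$ for every $\beta$.\qed

\begin{corollary}\label{cor:flat}
Assume that $p\geq 3$ and that $(E,F)$ does not split. Then:
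\begin{itemize}
\item[(i)] The leaves of $E$ are conformally flat, and there is a
submersion $D\colon\tM\to S^p$ with kernel $F$ that is conformal on
the leaves of $E$.
\item[(ii)] No leaf of $F$ in $\tM$ is compact.
\end{itemize}
\end{corollary}
\proof Let $w$ be the norm of the Weyl tensor of the leaves of $E$ if
$p\geq 4$, and of their Cotton tensor if $p=3$. Conformal invariance
gives $w(\beta(0))=\lambda_\beta^j\,w(\beta(1))$ with $j=2$ or $j=3$,
respectively. Since $w$ is bounded, $\{w>0\}\subset\Oo=\emptyset$. So
the leaves are conformally flat. By Liouville's theorem $F$ is then a
transversely M\"obius foliation, and $D$ is its developing map.

A compact leaf of $F$ in $\tM$, being a component of a fiber of a
submersion, has a neighborhood filled with compact leaves. Along an
$F$-path in $\tM$ we have
$\lambda_\beta=|D_*|(\beta(0))/|D_*|(\beta(1))$. Hence this
neighborhood would project into $\Oo$.\qed

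\sect{4}{Pairs that do not split}

In this section we study how far a product chart can be continued. We
assume throughout that $(E,F)$ does not split and that
\begin{equation}\label{eq:ranks}
p\geq q\geq 3\qquad\mbox{or}\qquad p\geq 4,\ q=2.
\end{equation}
The leaves of both subbundles are then conformally flat, by Corollary
\ref{cor:flat} or because they are surfaces. We work on the universal
covering $\pi\colon\tM\to M$, with the map $D$ of that corollary.

A path in $S^p$ {\it lifts from\/} $m\in\tM$ if it is the image under
$D$ of an $E$-path starting at $m$. A lift is determined by any one of
its points. The points of a leaf of $F$ from which a given path lifts
form an open set, on which the endpoint of the lift defines an
injective conformal map.

We write $B_r$ for the ball of radius $r$ about $0$ in $\R^q$. The
notation $A\lesssim B$ means that $A\leq CB$ for a constant $C$
independent of the points under consideration, and $A\asymp B$ means
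that $A\lesssim B\lesssim A$. By compactness of $M$, each $m\in\tM$ is
the center of a product chart $\chi_m$, defined on the product of the
unit balls of $\R^p$ and $\R^q$, that is conformal on the slices with
ratios $\asymp 1$.

We use {\it Koebe's estimates\/}: if $f\colon B(y,r)\to\R^q$ is
injective and conformal, with ratio $|f'|$, then its image contains
$B(f(y),r|f'(y)|/4)$, and $|f'|\asymp|f'(y)|$ on $B(y,\theta r)$, with
constants depending only on $\theta<1$. For $q=2$ see \cite{du}. For
$q\geq 3$ they are immediate, because $f$ is a M\"obius transformation
whose pole is not in the ball.

Consider a product chart $\Phi\colon U\times B_{2r_0}\to\tM$, where
$U$ is a ball in $\R^p\subset S^p$ and $2r_0<1$, such that
$D(\Phi(x,y))=x$ and each $\Phi(x,\cdot)$ is conformal. We call it
{\it adapted\/} if it extends to such a chart on a neighborhood of the
closure of its domain and $\pi\circ\Phi$ is injective. Let $\rho(x)$
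be the supremum of the $r\leq 1$ for which the germ of $\Phi(x,\cdot)$
at $0$ extends to an injective conformal map of $B_r$ into a leaf of
$F$. The extension is unique, by analyticity of conformal maps.
Lifting short segments from $x$, we see that $\rho$ is lower
semicontinuous and that the extensions define an injective product
chart, still called $\Phi$, on the open set
$$W=\{(x,y)\in U\times\R^q:\ |y|<\rho(x)\}.$$
The induced metric is $a^2|dx|^2+b^2|dy|^2$, with volume element
$a^pb^q\,dx\,dy$, and (\ref{eq:lip}) becomes
\begin{equation}\label{eq:ab}
|\partial_y\log a|\leq\Lambda b,\qquad|\partial_x\log b|\leq\Lambda a.
\end{equation}

\begin{lemma}\label{le:chart}
There is an adapted chart for which $\rho$ is not constant.
\end{lemma}
\proof By Proposition \ref{prop:bh}, some path $c$ in $S^p$ lifts from
some, but not all, points of a leaf of $F$. Hence there are an
injective conformal map $f$ of $B_1$ into this leaf and $r<1$ such
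that $c$ lifts from $f(0)$ but not from every point of $f(\bar B_r)$.
Let $s^*$ be the least parameter for which $c|_{[0,s^*]}$ does not
lift from every point of $f(\bar B_r)$. We may assume that
$c(s^*)\in\R^p$.

Take the adapted chart in which $\Phi(c(s^*),y)$, for small $y$, is
the endpoint of the lift of $c|_{[0,s^*]}$ from $f(y)$. Then
$\rho(c(s))>r$ for $s<s^*$ close to $s^*$. On the other hand
$\rho(c(s^*))\leq r$, since otherwise the paths
$s\mapsto\Phi(c(s),y)$, $|y|\leq r$, would continue all the lifts up
to $s^*$.\qed

We fix such a chart. To estimate how often it passes over a point of
$M$, we need a single coordinate on a large part of a leaf.

\begin{lemma}\label{le:coord}
Let $L$ be the universal covering of the leaf of $F$ through
$m\in\tM$, and regard $m$ as a point of $L$. Let $\Omega$ be the union
of all those images of Euclidean balls under injective conformal maps
into $L$ that contain $m$. Then there is an injective conformal map
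$\va\colon\Omega\to\R^q$, with $\va(m)=0$, whose image contains
$B_{1/8}$ and whose ratio is $\asymp 1$ on $\va^{-1}(B_{1/8})$.
\end{lemma}
\proof By Corollary \ref{cor:flat}-$(ii)$, $L$ is not compact. If
$q=2$ it embeds conformally in $\R^2$ by the uniformization theorem.
If $q\geq 3$, let $\va\colon L\to S^q$ be a developing map. It takes
each of the sets that make up $\Omega$ diffeomorphically onto a round
ball. Any two of the resulting inverses of $\va$ agree at $\va(m)$,
hence on the intersection of their domains, which is connected. So
$\va$ is injective on $\Omega$. It omits a point of $S^q$, for
otherwise $\Omega$ would be compact and open in $L$.

In both cases we get an injective conformal map
$\va\colon\Omega\to\R^q$. Normalize it so that
$\va\circ\chi_m(0,\cdot)$ fixes $0$ and has ratio $1$ there. The last
assertions follow from Koebe's estimates for this composition.\qed

On $W$ we define $\omega=\rho(x)-|y|$ and $\nu=b+1/\omega$.

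\begin{lemma}\label{le:vol}
\begin{itemize}
\item[(i)] There is $c_1>0$ such that, for every $z=(x,y)\in W$, the
functions $a,b,\omega,\nu$ are comparable on
$\{x\}\times B(y,c_1/\nu(z))$ to their values at $z$, and
$\omega\geq\omega(z)/2$ there.
\item[(ii)] $\displaystyle\int_Wa^p\omega^{p-1}\nu^{q-1}\,dx\,dy<\infty$.
\item[(iii)] For each $\eta>0$, the function $b$ has a positive lower
bound on $\{\omega\geq\eta\}$, and the Riemannian volume of
$\{\omega\geq\eta,\ T\leq b\leq 2T\}$ is bounded independently of
$T>0$.
\end{itemize}
\end{lemma}
\proof Fix $m\in\tM$ and let $Z=(\pi\circ\Phi)^{-1}(\pi(m))$. For
$z=(x,y)\in Z$, let $\gamma_z$ be the deck transformation that takes
$\Phi(z)$ to $m$. Lifting $\gamma_z\circ\Phi(x,\cdot)$ to $L$ and
composing with $\va$, we obtain an injective conformal map
$$f_z\colon B_{\rho(x)}\to\R^q,\qquad f_z(y)=0,\qquad
|f_z'(y)|\asymp b(z).$$
By Koebe's estimates $|f_z'|\asymp b(z)$ on $B(y,\omega(z)/2)$. For
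small $c_1$ it follows that $f_z$ maps $B(y,c_1/\nu(z))$ into
$B_{1/8}$, so that $b\asymp|f_z'|\asymp b(z)$ on that ball. Together
with (\ref{eq:ab}), this proves $(i)$.

The region $|y|\leq r_0$ is harmless in $(ii)$ and $(iii)$, and we
remove its points from $Z$. Put
$$\sigma_z=|f_z'(0)|,\qquad R_z=|f_z(0)|.$$
The sets $f_z(B_{r_0})$, $z\in Z$, are pairwise disjoint. Indeed, if
$f_z(v)=f_{z'}(v')$ with $z'=(x',y')$ and $v,v'\in B_{r_0}$, then
$\gamma_z\Phi(x,v)=\gamma_{z'}\Phi(x',v')$. Since the chart is
adapted, $(x,v)=(x',v')$, and so $\gamma_z=\gamma_{z'}$. Then
$\Phi(z)=\Phi(z')$, that is, $z=z'$.

The set $f_z(B_{r_0})$ contains the ball of radius $r_0\sigma_z/4$
about $f_z(0)$ and does not contain $0$. Hence $\sigma_z\lesssim R_z$.
Moreover $R_z\gtrsim 1$, because $R_z<1/8$ implies
$\sigma_z\asymp b(x,0)\asymp 1$. Comparing Euclidean volumes, we get
\begin{equation}\label{eq:pack}
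\sum_{2^j\leq R_z<2^{j+1}}(\sigma_z/R_z)^q\lesssim 1
\quad\mbox{for all }j,\qquad\mbox{hence}\qquad
\sum_{z\in Z}\frac{\sigma_z^q}{R_z^{q+1}}\lesssim 1,
\end{equation}
uniformly in $m$.

If $\omega(z)\geq\eta$, Koebe's estimates give
$b(z)\asymp\sigma_z\asymp R_z$, with constants depending on $\eta$. So
$b(z)$ is bounded below, and by (\ref{eq:pack}) only boundedly many
such $z$ satisfy $T\leq b(z)\leq 2T$. As $\pi\circ\Phi$ is a local
isometry into a manifold of finite volume, $(iii)$ follows.

The integral in $(ii)$ is the Riemannian integral of
$$w=\omega^{p-1}\nu^{q-1}b^{-q}\lesssim
\omega^{p-1}/b+\omega^{p-q}/b^q.$$
It equals the integral over $M$ of the sum of $w$ over the fibers of
$\pi\circ\Phi$. By (\ref{eq:pack}), it is enough to prove that
$w(z)\lesssim\sigma^q/R^{q+1}$, where we now omit the index $z$. The
ball $B(y,r_0\omega)$ does not contain $0$, so its image does not
contain $f(0)$. Koebe's estimates then give
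\begin{equation}\label{eq:bw}
b\,\omega\lesssim R.
\end{equation}

If $q\geq 3$, then $f$ is a M\"obius transformation, so
$R^2=|f(y)-f(0)|^2=\sigma|f'(y)|\,|y|^2$. Thus
$1/b\lesssim\sigma/R^2$, and $\omega\lesssim\sigma/R$ by
(\ref{eq:bw}). Since $\omega\leq 1$, $p\geq q$ and $R\gtrsim 1$, we
obtain
$$w\lesssim\omega^{q-1}/b+1/b^q\lesssim\sigma^q/R^{q+1}.$$

If $q=2$, we use L\"owner's inequality
$|v^2G'(v)/G(v)^2|\geq 1-|v|^2$, valid for univalent functions $G$ on
the unit disk with $G(0)=0$ and $G'(0)=1$ (see Chapter 4 of
\cite{du}). It gives $\omega/b\lesssim\sigma/R^2$, and then
$\omega^2\lesssim\sigma/R$ by (\ref{eq:bw}). Since $p\geq 4$, we
obtain $w\lesssim\omega^2(\omega/b)+(\omega/b)^2\lesssim\sigma^2/R^3$.
\qed

We now pass from volumes to lengths, in the spirit of the method of
extremal length \cite{fu}.

\begin{proposition}\label{prop:rays}
For every $x_0\in U$ we have $\rho\geq\rho(x_0)$ along almost every
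ray in $U$ issuing from $x_0$.
\end{proposition}
\proof For $0<t<\rho(x)$ let $A(x,t)=\max_{|y|=t}a(x,y)$. Lemma
\ref{le:vol}-$(i)$, applied at a point where the maximum is attained,
gives
$$A(x,t)^p(\rho(x)-t)^{p-1}\lesssim
\int_{\{y:\ ||y|-t|\leq C/\nu(x,y)\}}a^p\omega^{p-1}\nu^q\,dy$$
for some constant $C$. Integrating in $t$ and $x$ and using Lemma
\ref{le:vol}-$(ii)$, we get
\begin{equation}\label{eq:I1}
\int_U\int_0^{\rho(x)}A(x,t)^p(\rho(x)-t)^{p-1}\,dt\,dx<\infty.
\end{equation}
For $0<\eta<r_0$ let $A_\eta(x)$ be the maximum of
$a\,(\log(2+b))^{-2/p}$ over $|y|\leq\rho(x)-\eta$. We have
$\nu\lesssim b$ on $\{\omega\geq\eta/2\}$. Hence parts $(i)$ and
$(iii)$ of the same lemma give
\begin{equation}\label{eq:I2}
\int_UA_\eta^p\,dx\lesssim\int_{\{\omega\geq\eta/2\}}
\frac{a^pb^q\,dx\,dy}{\log^2(2+b)}\lesssim\sum_{j\geq 1}j^{-2}<\infty.
\end{equation}
For almost every ray $x(\tau)=x_0+\tau\theta$, $|\theta|=1$, the inner
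integral in (\ref{eq:I1}) and all the functions $A_\eta$ are therefore
integrable in $\tau$ away from $\tau=0$. Fix such a ray, and suppose
that
$$\rho(x(\tau_1))<t_0<t_1<t_2<\rho(x_0)$$
for some $\tau_1$. For $t\in[t_0,t_1]$ and $0<\ve<t_2-t_1$, let
$\tau(t,\ve)\leq\tau_1$ be the first time at which
$\rho(x(\tau))\leq t+\ve$. For $|y|\leq t+\ve$ consider the $E$-path
$$\alpha_y(\tau)=\Phi(x(\tau),y),\qquad 0\leq\tau<\tau(t,\ve).$$

If $|y|<t+\ve$, then $\alpha_y$ has finite length. In fact,
$\omega\geq\eta$ along it for some $\eta>0$. If $\ell$ denotes arc
length, then $\log(2+b)\leq C+\Lambda\ell$ by (\ref{eq:ab}). Hence
$(C+\Lambda\ell)^{-2/p}d\ell\leq A_\eta\,d\tau$, and $\ell$ is bounded
because $2/p\leq 1$.

On the other hand, not all the $\alpha_y$ have finite length.
Otherwise the closed segment from $x_0$ to $x(\tau(t,\ve))$ would lift
from every point of $\Phi(\{x_0\}\times\bar B_{t+\ve})$, hence from a
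slightly larger ball, and $\rho$ would exceed $t+\ve$ at its endpoint.

So $\alpha_{y^*}$ has infinite length for some $y^*$ with
$|y^*|=t+\ve$. Let $y=ty^*/|y^*|$ and let $\ell$ be the length of
$\alpha_y$. The origins of $\alpha_y$ and $\alpha_{y^*}$ are joined by
an $F$-path of length at most $C\ve$, with $C$ independent of $t$ and
$\ve$. Lemma \ref{le:thin} forces $C\ve\geq\ve_0e^{-2\Lambda\ell}$.
Thus, for small $\ve$ and uniformly in $t$,
$$\int_0^{\tau(t,\ve)}A(x(\tau),t)\,d\tau\geq\ell\gtrsim\log(1/\ve).$$
We integrate over $t\in[t_0,t_1]$. On the domain of integration we
have $\ve<\rho-t\leq 1$, and $A$ is bounded near $\tau=0$. H\"older's
inequality yields
$$\log\frac1\ve\lesssim
\Big(\iint A^p(\rho-t)^{p-1}\Big)^{1/p}
\Big(\iint\frac{dt\,d\tau}{\rho-t}\Big)^{1-1/p}
\lesssim\Big(\log\frac1\ve\Big)^{1-1/p},$$
which is false for small $\ve$.\qed

\begin{proposition}\label{prop:point}
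There are $t>0$ and a finite nonempty set $\Sigma\subset U\times B_t$
such that $\Phi$ extends to an injective product chart on
$(U\times B_t)\setminus\Sigma$, conformal on the slices. Moreover,
$\Phi(z)$ leaves every compact subset of $\tM$ as $z$ tends to a point
of $\Sigma$.
\end{proposition}
\proof Choose $\inf\rho<t<t'<\sup\rho$ and let $G=\{\rho>t'\}$. By
Proposition \ref{prop:rays}, each point of the open set $G$ is joined
to almost every point of $U$ by a segment in $G$. So $G$ has full
measure, and it meets each connected open subset of $U$ in a connected
set. We restrict $\Phi$ to $G\times B_t$, where $\omega\geq t'-t$. Let
$\Sigma$ be the set of points of $U\times B_t$ near which $b$ is
unbounded.\vspace{1ex}

\noindent CLAIM: Let $z_j=(x_j,y_j)\in G\times B_t$ converge to
$z\in U\times B_t$, with $b(z_j)\to\infty$. Let $Q_j$ be the image
under $\chi_{\Phi(z_j)}$ of the product of the balls of a sufficiently
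small fixed radius about the origins. Then for large $j$ there are
neighborhoods $P_j$ of $z_j$, shrinking to $z$, such that
$b\asymp b(z_j)$ on $P_j\cap(G\times B_t)$ and $\Phi$ maps this set
onto a subset of full measure of $Q_j$.\vspace{1ex}

\noindent{\it Proof of the claim:} We have $\nu(z_j)/b(z_j)\to 1$. By
Lemma \ref{le:vol}-$(i)$, the image of $B(y_j,c_1/\nu(z_j))$ under
$\Phi(x_j,\cdot)$ contains a ball of fixed radius in the leaf. So it
contains the $F$-slice of $Q_j$ through $\Phi(z_j)$. Let $P_j''$ be
the preimage of this slice, let $P_j'=D(Q_j)$, and put
$P_j=P_j'\times P_j''$.

The set $P_j'$ is a round ball in $S^p$, so $P_j'\cap G$ is connected.
By uniqueness of lifts, for $(x,y)\in(P_j'\cap G)\times P_j''$ the
point $\Phi(x,y)$ is the point over $x$ of the $E$-slice of $Q_j$
through $\Phi(x_j,y)$. Hence $b(x,y)\asymp b(x_j,y)\asymp b(z_j)$. If
the balls $P_j'$ did not shrink to a point, infinitely many of them
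would contain one and the same $x\in G$. This is impossible, because
$b$ is bounded on $\{x\}\times B_t$. Thus $P_j\subset U\times B_t$ for
large $j$, and the claim follows.\vspace{1ex}

Let $z^1,\ldots,z^N$ be distinct points of $\Sigma$. Each $z^i$ has
arbitrarily small neighborhoods that meet $G\times B_t$ in connected
sets, on which $b$ takes all large values. So there are
$T_j\to\infty$ and $z^i_j\to z^i$ with $b(z^i_j)=T_j$. For large $j$
the claim provides $N$ disjoint sets of volume $\gtrsim 1$ on which
$b\asymp T_j$. By Lemma \ref{le:vol}-$(iii)$, $N$ is bounded. Hence
$\Sigma$ is finite.

Let $(x,y)\in(U\times B_t)\setminus\Sigma$. Since $q\geq 2$, we can
join it to $(x,0)$ by a path in $\{x\}\times B_t$ that misses
$\Sigma$. Then $b$ is bounded near this path, and (\ref{eq:ab}) shows
that $a$ is bounded near $(x,y)$. Using segments in $G$, we see that
$\Phi$ is Lipschitz near $(x,y)$, so it extends continuously. In a
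product chart about the value at $(x,y)$ it is the product of a local
inverse of $D$ and a conformal embedding that depends only on $y$.
Thus the extension is locally a product chart, conformal on the
slices. It is injective because it is open and is injective on a dense
open set. If $\Sigma$ were empty we would have $\rho\geq t$
everywhere, contrary to the choice of $t$.

Finally, suppose that $z_j\to z=(x,y)\in\Sigma$ and
$\Phi(z_j)\to m\in\tM$. We may assume that
$z_j=(x_j,y_j)\in G\times B_t$, and that $b(z_j)$ either tends to
infinity or is bounded. In the first case the $Q_j$ contain a fixed
neighborhood of $m$ for large $j$. By the claim and the injectivity of
$\Phi$, some point of $G\times B_t$ then lies in all these $P_j$. This
point must be $z$, which contradicts $z\in\Sigma$. In the second case
Lemma \ref{le:vol}-$(i)$ shows that, for large $j$, the map
$\Phi(x_j,\cdot)$ takes a fixed ball about $y$ into the image of
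$\chi_m$, with bounded ratio. Since $D(m)=x$, uniqueness of lifts
shows as before that $b$ is bounded near $z$, again a
contradiction.\qed

\sect{5}{Global conformal versions of the theorems of de Rham and Hiepko}

In this section we identify the pairs that do not split and deduce the
decomposition theorems. We say that an orthogonal net on $M^n$, with
ranks $n_0,\ldots,n_k$, is of {\it Hopf type\/} if $\tM$ can be
identified with $(\Pi_{i=0}^k\R^{n_i})\setminus\{0\}$ in such a way
that:
\begin{itemize}
\item the lifted net is the restriction of the product net, and the
metric has the form $\sum_if_i^2|dx_i|^2$;
\item every deck transformation is a product of linear similarities of
the factors, and one of them contracts all the factors and generates a
subgroup of finite index.
\end{itemize}
Then $M$ is finitely covered by $S^1\times S^{n-1}$. A pair of Hopf
type does not split, because the leaf of $E$ through $(x,0)$ does not
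meet the leaf of $F$ through $(0,y)$.

We use Hopf's theorem on ends \cite{ho}: if $\tM$ has an isolated end
then it has one or two ends, and in the second case $\pi_1(M)$ has an
infinite cyclic subgroup of finite index.

\begin{lemma}\label{le:hopf}
Let $p,q\geq 2$ and assume that $\tM$ has two ends. Suppose that an
injective product chart $\Phi$, conformal on the slices, maps a
punctured neighborhood of $0$ in $\R^p\times\R^q$ onto a neighborhood
of one end, with $0$ corresponding to that end. Then $(E,F)$ is of
Hopf type.
\end{lemma}
\proof Let $\gamma$ generate an infinite cyclic subgroup of finite
index that fixes both ends. Since $\tM/\<\gamma\>$ is compact, after
replacing $\gamma$ by its inverse if necessary, the iterates
$\gamma^j$ converge to the given end, uniformly outside any
neighborhood of the other one.

Read in the chart, $\gamma$ preserves both families of slices. The
slices of a punctured product of balls are connected, so
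$\gamma=(\gamma_1,\gamma_2)$ near $0$, where the $\gamma_i$ are
injective conformal maps fixing $0$. Passing to $\gamma^2$, we may
assume that they preserve orientation. Their iterates tend uniformly
to $0$, so $|\gamma_i'(0)|<1$ by Koebe's estimates. Hence each
$\gamma_i$ is conformally conjugate near $0$ to a linear contracting
similarity. This is Koenigs' theorem in dimension two, and the normal
form of a loxodromic M\"obius transformation in higher dimensions.

We may therefore assume that $\gamma\circ\Phi=\Phi\circ\gamma_0$ near
$0$, where $\gamma_0$ is a product of linear contracting similarities.
The formula $\Phi=\gamma^{-j}\circ\Phi\circ\gamma_0^j$ extends $\Phi$
to an injective product chart on $\R^n\setminus\{0\}$, conformal on
the slices. It is onto, because every orbit of $\gamma$ tends to the
given end. In this chart any deck transformation is a product of
conformal diffeomorphisms of $\R^p$ and $\R^q$. These are
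similarities, and they fix the origins because the missing point is
preserved.\qed

\begin{proposition}\label{prop:pair}
An umbilical pair with $p,q\geq 2$ on a compact connected manifold of
dimension $n\neq 5$ either splits or is of Hopf type.
\end{proposition}
\proof Assume that $p\geq q$ and that the pair does not split. If
$n\geq 6$, then (\ref{eq:ranks}) holds. Take a point $z=(x,y)$ of the
set $\Sigma$ of Proposition \ref{prop:point}, and a small product $N$
of closed balls about $z$. Then $\Phi$ embeds $N\setminus\{z\}$ as a
closed subset of $\tM$ with compact boundary, so its image is a
neighborhood of an isolated end. If this were the only end, the rest
of $\tM$ would be relatively compact, and the fibers of $D$ over
points other than $x$ would be compact. This contradicts Corollary
\ref{cor:flat}-$(ii)$. So $\tM$ has two ends, and Lemma \ref{le:hopf}
applies.

Let now $p=q=2$. As in \cite{j2}, we use a complex structure. On a
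finite covering $M'$ of $M$ both subbundles are oriented. By
Proposition \ref{prop:local}, $M'$ is then locally a product of
Riemann surfaces, so it is a compact complex surface and $E,F$ are
holomorphic line bundles. By Theorem C of \cite{be}, either their
lifts are the tangent bundles of the factors of a product
decomposition of $\tM$, or $M'$ is a Hopf surface with
$\tM=\C^2\setminus\{0\}$. We are in the second case. By Hartogs'
theorem, the projection onto $E$ along $F$ extends holomorphically
over $0$, as a projection of rank one. Thus $E$ and $F$ extend to
transverse holomorphic line fields, which have a holomorphic product
chart at $0$. Lemma \ref{le:hopf} applies again.\qed

\begin{theorem}\label{thm:main}
Let $M$ be a compact connected Riemannian manifold of dimension
$n\neq 5$. Let $\E=(E_i)_{i=0,\ldots,k}$, $k\geq 1$, be an orthogonal
net on $M$ such that $E_i$ and $E_i^\perp$ are umbilical and have rank
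at least two for $i=1,\ldots,k$. Then exactly one of the following
holds:
\begin{itemize}
\item[(i)] The lift of $\E$ has a global product representation
$\psi\colon\Pi_{i=0}^kM_i\to\tM$, which is conformal with respect to a
quasi-warped product metric. If $\E$ is a $CWP$-net (resp., a
$CP$-net), then $\psi$ is conformal with respect to a warped (resp.,
Riemannian) product metric.
\item[(ii)] $\E$ is of Hopf type. In particular, $M$ is finitely
covered by $S^1\times S^{n-1}$.
\end{itemize}
\end{theorem}
\proof We apply Proposition \ref{prop:pair} to the pairs
$(E_i,E_i^\perp)$, $i\geq 1$. Suppose first that they all split, and
write $\tM=M_1\times N$ according to the first one. Since $\E$ has
local product representations and $M_1$ is connected, the $E_j$ with
$j\neq 1$ come from a net on $N$. Projecting rectangles to $N$ and
using Proposition \ref{prop:bh}, we see that for each $i\geq 2$ the
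pair formed on $N$ by $E_i$ and the sum of the other subbundles
splits. By induction we obtain $\psi$. The assertions on the metric
follow from Proposition \ref{prop:local}.

Suppose now that $(E_i,E_i^\perp)$ is of Hopf type for some $i$. Then
$(i)$ fails. Write $\tM=(\R^p\times\R^q)\setminus\{0\}$, with $E_i$
tangent to $\R^p$. As before, the $E_j$ with $j\neq i$ come from
mutually orthogonal distributions on $\R^q$. These are invariant under
a contraction $\lambda O$ with $O$ orthogonal, so
$E_j(\lambda^lO^ly)=O^lE_j(y)$ for all $l$. Letting $l\to\infty$ along
a sequence with $O^l\to I$, we get $E_j(y)=E_j(0)$. Hence these
distributions are constant, and $\E$ is of Hopf type.\qed

\begin{theorem}\label{thm:finite}
Let $M$ be a compact connected Riemannian manifold of dimension
$n\geq 4$ with finite fundamental group. Then assertion $(i)$ of
Theorem \ref{thm:main} holds for every umbilical net on $M$, whatever
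its ranks.
\end{theorem}
\proof By the preceding proof, it suffices to show that every
umbilical pair with $p\geq q$ splits. If $p=q=2$ this follows from
Proposition \ref{prop:pair}. If $p\geq 3$ and the pair did not split,
the map $D$ of Corollary \ref{cor:flat} would have compact fibers,
because $\tM$ is compact. This contradicts part $(ii)$ of that
corollary.\qed

\begin{remarks}{\em
$(i)$ The second case of Theorem \ref{thm:main} occurs even for
$CP$-nets. An example is the quotient of $\R^n\setminus\{0\}$, with
the metric $|dx|^2/|x|^2$ and any constant orthogonal net, by the
group generated by $x\mapsto x/2$.\vspace{1ex}\\
$(ii)$ Compactness cannot be replaced by completeness. It suffices to
restrict a constant orthogonal net to the unit ball with its
hyperbolic metric. Jiang's example on $S^3$ \cite{j1} shows that
Theorem \ref{thm:finite} fails for $n=3$, and that the assumption on
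the ranks cannot simply be dropped from Theorem \ref{thm:main}. By
Theorem \ref{thm:finite}, no metric on $S^n$ with $n\geq 4$ admits an
umbilical pair.\vspace{1ex}\\
$(iii)$ The ranks $(p,q)=(3,2)$ are excluded only by the last estimate
in the proof of Lemma \ref{le:vol}. We do not know whether Theorem
\ref{thm:main} holds for $n=5$ when $\pi_1(M)$ is infinite.}
\end{remarks}

\end{document}
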